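\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{infA}{Theorem \ref{thm:tester} (Tester, informal)}
\newtheorem*{infB}{Corollary \ref{cor:sharp} (Sharp exponent, informal)}
\newtheorem*{infC}{Theorem \ref{thm:real} (Quasi-concavity, informal)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{2^{[n]}}
\newcommand{\dist}{\mathrm{dist}_{\mathrm{UC}}}
\newcommand{\Dy}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dn}{\mathcal{D}_{\mathrm{no}}}

\title{Testing Union-Closed Families with $n^{O(\log(1/\eps))}$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

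\begin{document}
\maketitle

\begin{abstract}
We study the problem of testing whether a family of subsets of $[n]$, given by a membership oracle, is closed under unions or is $\eps$-far from every such family. Chen, De, Li, Nadimpalli, and Servedio (ITCS '24) gave a tester with $n^{O(\sqrt{n\log(1/\eps)})}$ queries, proved that nonadaptive testers need $n^{\Omega(\log(1/\eps))}$ queries, and left the gap as an open problem. We close it with a nonadaptive, one-sided error tester that makes $O(n^{\log_2(1/\eps)+5})$ queries. For constant $\eps$, this lowers the best known bound from $2^{\widetilde O(\sqrt n)}$ to $\mathrm{poly}(n)$. We also prove a new nonadaptive lower bound, which shows that the leading constant in the exponent of our tester is optimal when $\log(1/\eps)$ is $\omega(\log n)$ and $o(n)$.

Our analysis resembles the approach of Lange, Linder, Raskhodnikova, and Vasilyan (SODA '25) to local Lipschitz filters: clip the input so that a suitable parameter is bounded, and use the bound to work in small balls. As applications, we obtain testers with $n^{O(\log(1/\eps))}$ queries for Horn functions and for quasi-concave set functions with any range.
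\end{abstract}

\section{Introduction}

We study the query complexity of testing union-closedness. A family $F$ of subsets of $[n]=\{1,\dots,n\}$ is \emph{union-closed} if $x\cup y\in F$ whenever $x,y\in F$. A tester asks whether sets of its choice belong to $F$. It must accept union-closed families, and it must reject families that cannot be made union-closed with fewer than $\eps 2^n$ insertions and deletions. Union-closed families are a classical subject of extremal combinatorics, largely because of Frankl's conjecture (see, e.g., \cite{Rei03,Gil22}). After complementing every set, they are exactly the solution sets of Horn formulas \cite{DP92}.

The testing problem was introduced by Chen, De, Li, Nadimpalli, and Servedio \cite{CDLNS24}. Every monotone (that is, upward-closed) family is union-closed, and monotonicity can be tested with $\mathrm{poly}(n,1/\eps)$ queries \cite{GGLRS00,KMS18}. Chen et al.\ asked how the larger class compares. They gave a nonadaptive, one-sided error tester with $\mathrm{poly}(n^{\sqrt{n\log(1/\eps)}},1/\eps)$ queries, and they proved the following lower bound.

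\begin{fact}[\cite{CDLNS24}]\label{fact:old}
There is a constant $c>0$ such that, for $2^{-n^{0.49}}\le\eps<c$, every nonadaptive $\eps$-tester for union-closedness makes $n^{\Omega(\log(1/\eps))}$ queries, even if it has two-sided error.
\end{fact}

For constant $\eps$, these results place the complexity between $\mathrm{poly}(n)$ and $2^{\widetilde O(\sqrt n)}$. Chen et al.\ posed the problem of narrowing this gap. We know of no later improvement to either bound, and of no better tester that uses adaptivity or two-sided error. For the other property considered in their paper, being an intersecting family, they showed that nonadaptive testers need $2^{\Omega(n^{1/4})}$ queries already for constant $\eps$.

\subsection{Our Contributions}

\subsubsection{Testing Union-Closedness}

We show that the lower bound in Fact~\ref{fact:old} is tight. All logarithms are base 2.

\begin{infA}
There is a nonadaptive $\eps$-tester for union-closedness with the following properties.
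\begin{itemize}
\item \textbf{Efficiency:} It makes $O(n^{\log(1/\eps)+5})$ queries.
\item \textbf{One-sided error:} It rejects only after finding $x,y\in F$ with $x\cup y\notin F$.
\end{itemize}
\end{infA}

Thus, in the range covered by Fact~\ref{fact:old}, the nonadaptive query complexity is $n^{\Theta(\log(1/\eps))}$, with either kind of error. In particular, union-closedness is testable with polynomially many queries for every constant $\eps$. The tester picks a random set $z$, queries all sets obtained by deleting at most $\lceil\log(2/\eps)\rceil$ elements of $z$, and looks for a violation among them.

For small $\eps$, we prove a new lower bound that also matches the constant in the exponent. It extends to values of $\eps$ below the range of Fact~\ref{fact:old}.

\begin{infB}
If $\ell=\log(1/\eps)$ is $\omega(\log n)$ and $o(n)$, then the nonadaptive query complexity of testing union-closedness is $(n/\ell)^{(1\pm o(1))\ell}$.
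\end{infB}

Both lower bounds are for nonadaptive testers. We do not know whether an adaptive tester can achieve $\mathrm{poly}(n,1/\eps)$ queries.

\subsubsection{Applications}

Our bounds transfer directly to testing whether a Boolean function can be written as a Horn formula. The method also handles real-valued functions. A function $f:\cube\to\mathbb R$ is \emph{quasi-concave} if $f(x\cup y)\ge\min\{f(x),f(y)\}$ for all $x,y$. Such functions arise as clustering objectives \cite{KMM97}.

\begin{infC}
Quasi-concavity of functions $f:\cube\to\mathbb R$ can be tested with respect to Hamming distance with $n^{O(\log(1/\eps))}$ nonadaptive queries, regardless of the number of values that $f$ takes.
\end{infC}

\subsection{Our Techniques}

\paragraph{Algorithms.}
Our plan resembles, and our repair step follows, the work of Lange, Linder, Raskhodnikova, and Vasilyan \cite{LLRV25} on local Lipschitz filters. If a function has range $[0,r]$, then any two points that violate the Lipschitz condition are at distance less than $r$. Lange et al.\ use this to repair the function locally: they erase a vertex cover of the violated pairs and fill it in with a maximum over nearby points. To test functions with an unbounded range, they first clip the input to a short interval. This costs little, because Lipschitz functions are concentrated.

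A family of sets has no range to clip, but another quantity plays a similar role. Suppose that $F$ is union-closed. Every set $z$ that contains a member of $F$ contains a largest one, and the \emph{fiber} of a member $x$ records the sets $z$ for which this largest member is $x$. Fiber size has three useful properties.
\begin{enumerate}
\item Each $z$ is recorded in at most one fiber. Hence at most $2^{n-k}$ members have fibers of size $2^k$ or more, and we can afford to clip them off when $k\approx\log(1/\eps)$. (Reimer \cite{Rei03} used a related packing of disjoint intervals to bound the average size of a member.)
\item A fiber that records $z$ also records the whole subcube between $x$ and $z$. Hence a fiber of size less than $2^k$ stays within distance $k-1$ of $x$.
\item Fibers only shrink when we pass to a larger member. Hence, moving upward from a member that survives the clipping, we never meet one that was clipped.
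\end{enumerate}
Consequently, as $z$ grows from a surviving member, the largest member inside $z$ remains within distance $k$ of $z$.

Now let $F$ be an arbitrary family with few violations of radius $k$. We show that the three properties hold approximately, so the map sending $z$ to the largest nearby member, if that member survives, is monotone along almost all edges of the hypercube. The analysis of the edge tester for monotonicity \cite{GGLRS00} then gives a small vertex cover of \emph{all} pairs on which the map fails to be monotone, however far apart they are. We erase the cover and take all unions of the remaining members. The resulting family is close to $F$.

\paragraph{Lower bounds.}
As in \cite{PRW22,CDLNS24}, we hide a small set of action coordinates among the $n$ coordinates. As in \cite{CDLNS24,LLRV25}, the tester learns nothing until it finds both parts of a hidden pair. Chen et al.\ use two antipodal points of the action cube, so a pair at distance $2k$ yields distance about $4^{-k}$ from the property. We pack many pairs into one action cube, using a random DNF in the style of Talagrand \cite{Tal96} in which the term of each part is the set of coordinates that must vanish on the other part. This raises the density of violations in the action cube to about $2^{-k}$.

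\subsection{Preliminaries on Union-Closed Families and Testing}

We call the subsets of $[n]$ \emph{points}, and the points in $F$ \emph{members}. We write $z+c$ for $z\cup\{c\}$ and $z-c$ for $z\setminus\{c\}$. An \emph{edge} is a pair $(z,z+c)$ with $c\notin z$. The distance between points $x$ and $y$ is $|x\triangle y|$. Let $\binom n{\le k}=\sum_{j\le k}\binom nj$.

\begin{definition}[Distance, tester]
Let $\dist(F)$ be the minimum of $|F\triangle F'|/2^n$ over all union-closed families $F'\subseteq\cube$. The family $F$ is \emph{$\eps$-far} if $\dist(F)\ge\eps$. An \emph{$\eps$-tester} accepts each union-closed family and rejects each $\eps$-far family with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a union-closed family. It is \emph{nonadaptive} if its queries do not depend on the answers to earlier queries.
\end{definition}

\subsection{Preliminaries on Monotone Functions}

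A function $h:\cube\to\mathbb R$ is \emph{monotone} if $h(x)\le h(z)$ whenever $x\subseteq z$. It \emph{decreases} on the edge $(z,z+c)$ if $h(z)>h(z+c)$. The following fact is due to Goldreich et al.\ for Boolean functions and to Chakrabarty and Seshadhri for general ranges.

\begin{fact}[\cite{GGLRS00,CS13}]\label{fact:edge}
If $h:\cube\to\mathbb R$ decreases on at most $V$ edges, then $h$ differs from some monotone function on at most $2V$ points.
\end{fact}

\section{A Tester for Union-Closed Families}\label{sec:tester}

\begin{theorem}\label{thm:tester}
Let $n\ge2$, $\eps\in(0,1)$, and $k=\lceil\log(2/\eps)\rceil$. There is a nonadaptive $\eps$-tester for union-closedness with one-sided error whose query complexity is $O\big(\frac{n^3}{\eps^2}\binom n{\le k}\big)$ and also $O(n^{\log(1/\eps)+5})$.
\end{theorem}

We first analyze a global corrector (Algorithm~\ref{alg:global}), which turns a family with few local violations into a nearby union-closed family. We then give the local tester (Algorithm~\ref{alg:tester}). Throughout this section, $F$ is an arbitrary family and $k\ge1$ is an integer.

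\begin{definition}[Window, bad point]
The \emph{window} of a point $z$ is
\[W(z)=\{x\in F: x\subseteq z \text{ and } |z\setminus x|\le k\}.\]
The point $z$ is \emph{bad} if $W(z)$ has more than one maximal element under inclusion, and \emph{good} otherwise. Let $B$ be the set of bad points.
\end{definition}

If $z$ is good, then $W(z)$ is empty or has a maximum. Every member is good, since it is the maximum of its own window. If $x$ and $y$ are distinct maximal elements of $W(z)$, then $x\cup y\notin F$, because otherwise $x\cup y$ would be a larger element of $W(z)$. So a union-closed family has no bad points.

\begin{definition}[Fiber; light, heavy, and tainted members]
The \emph{fiber} of a member $x$ is
\[\Phi(x)=\{J\subseteq[n]\setminus x:\ x\cup I\notin F\text{ for every nonempty }I\subseteq J\}.\]
The member $x$ is \emph{light} if $|\Phi(x)|<2^k$, and \emph{heavy} otherwise. It is \emph{tainted} if $x\cup J$ is bad for some $J\in\Phi(x)$ with $|J|\le k$.
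\end{definition}

\begin{observation}\label{obs:fiber}
For every member $x$, the fiber $\Phi(x)$ contains $\emptyset$ and is closed under taking subsets. Moreover:
\begin{enumerate}
\item If $J\cap x=\emptyset$ and $|J|\le k$, then $J\in\Phi(x)$ if and only if $x$ is maximal in $W(x\cup J)$.
\item If $x$ is light, then every set in $\Phi(x)$ has size at most $k-1$.
\item If $x$ is heavy, then $\Phi(x)$ contains at least $2^k$ sets of size at most $k$.
\end{enumerate}
\end{observation}
\begin{proof}
The first sentence and Item 1 follow from the definitions. If $\Phi(x)$ contains a set of size at least $k$, then it contains all $2^k$ subsets of some $k$-element set. This proves Item 2. It also proves Item 3, unless all sets in $\Phi(x)$ have size less than $k$, in which case Item 3 holds by the definition of a heavy member.
\end{proof}

\subsection{Analysis of the Global Corrector}

For a point $z$, let $\mu(z)$ be the union of those maximal elements of $W(z)$ that are light. If there are none, let $\mu(z)=\emptyset$. Then $\mu(z)\subseteq z$ for all $z$, and $\mu(x)=x$ for every light member $x$.

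\begin{definition}[Violation graph]
A pair of points $x\subseteq z$ is \emph{violated} if $\mu(x)\not\subseteq\mu(z)$. The \emph{violation graph} has vertex set $\cube$ and joins the two points of every violated pair.
\end{definition}

\begin{algo}[\textsc{GlobalCorrector}]\label{alg:global}
\textbf{Input:} a family $F\subseteq\cube$ and an integer $k\ge1$.
\begin{enumerate}
\item Compute a minimum vertex cover $C$ of the violation graph.
\item Let $G$ be the set of light members that are not in $C$.
\item Return the family $F^*$ of all unions of nonempty subfamilies of $G$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:global}
The family $F^*$ is union-closed, and $|F\triangle F^*|\le 2^{n-k}+5n^32^k|B|$.
\end{lemma}

The proof uses four claims. Claim~\ref{clm:tainted} bounds the number of tainted members, and Claim~\ref{clm:heavy} bounds the cost of clipping. Claim~\ref{clm:step} finds a tainted member near every violated edge. Claim~\ref{clm:cover} uses this to bound the size of $C$.

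\begin{claim}\label{clm:tainted}
At most $n|B|$ members are tainted.
\end{claim}
\begin{proof}
For a tainted member $x$, choose a smallest $J\in\Phi(x)$ such that $z=x\cup J$ is bad. Then $|J|\le k$, and $J\ne\emptyset$ because members are good. Pick $j\in J$. The set $J-j$ is in $\Phi(x)$, so $z-j$ is good by the choice of $J$. By Observation~\ref{obs:fiber}(1), $x$ is the maximum of $W(z-j)$. Thus the pair $(z,j)\in B\times[n]$ determines $x$.
\end{proof}

\begin{claim}[Clipping]\label{clm:heavy}
At most $2^{n-k}+n|B|$ members are heavy.
\end{claim}
\begin{proof}
Let $x$ be heavy and not tainted. By Items 1 and 3 of Observation~\ref{obs:fiber}, there are at least $2^k$ good points whose window has maximum $x$. A window has at most one maximum, so there are at most $2^n/2^k$ such members $x$. Claim~\ref{clm:tainted} accounts for the remaining heavy members.
\end{proof}

The next claim is the local form of the statement that fibers shrink as members grow.

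\begin{claim}[One step up]\label{clm:step}
If the edge $(z,z+c)$ is violated, then there are a light member $x\subseteq z$ and a tainted member $x'\in W(z+c)$ such that $z\setminus x\in\Phi(x)$ and $x+c\subseteq x'$.
\end{claim}
\begin{proof}
Since the edge is violated, some light maximal element $x$ of $W(z)$ is not contained in $\mu(z+c)$. By Observation~\ref{obs:fiber}, we have $z\setminus x\in\Phi(x)$ and $|z\setminus x|\le k-1$. Hence $x\in W(z+c)$. Let $x'$ be a maximal element of $W(z+c)$ that contains $x$. Note that $|x'\setminus x|\le k$.

If $x'$ were light, we would have $x\subseteq x'\subseteq\mu(z+c)$. So $x'$ is heavy, and in particular $x'\neq x$. No member other than $x$ lies between $x$ and $z$, so $c\in x'$.

It remains to show that $x'$ is tainted. Since $|\Phi(x')|\ge2^k>|\Phi(x)|$, we can choose an inclusion-minimal set $J\in\Phi(x')\setminus\Phi(x)$. This set is nonempty and is disjoint from $x'$, hence also from $x$. Its proper subsets are in $\Phi(x')$, so by minimality they are in $\Phi(x)$. This has two consequences. First, $|J|\le k$, by Observation~\ref{obs:fiber}(2). Second, $x\cup J\in F$, since no proper subset of $J$ can witness that $J\notin\Phi(x)$.

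Consider the point $t=x'\cup J$. By Observation~\ref{obs:fiber}(1), $x'$ is maximal in $W(t)$. The member $x\cup J$ is also in $W(t)$, because $t\setminus(x\cup J)=x'\setminus x$ has size at most $k$. It is not contained in $x'$. Therefore $W(t)$ has a second maximal element, so $t$ is bad and $x'$ is tainted.
\end{proof}

\begin{claim}[Small cover]\label{clm:cover}
The violation graph has a vertex cover of size at most $4n^32^k|B|$.
\end{claim}
\begin{proof}
We first count violated edges. For each violated edge $(z,z+c)$, fix $x$ and $x'$ as in Claim~\ref{clm:step}. Since $x$ is light and $z\setminus x\in\Phi(x)$, each pair $(x,c)$ arises from fewer than $2^k$ edges. We count these pairs in two cases.

\textbf{Case 1:} $x$ is tainted. By Claim~\ref{clm:tainted}, there are at most $n^2|B|$ such pairs $(x,c)$.

\textbf{Case 2:} $x$ is not tainted. We have $x\subseteq x'-c\subseteq z$, so $(x'-c)\setminus x$ is a set in $\Phi(x)$ of size less than $k$. Hence $x'-c$ is good, and $x$ is the maximum of $W(x'-c)$. Thus $(x',c)$ determines $(x,c)$. Since $x'$ is tainted, there are again at most $n^2|B|$ pairs.

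In total, at most $V=2n^22^k|B|$ edges are violated. For $i\in[n]$, let $h_i(z)=1$ if $i\in\mu(z)$ and $h_i(z)=0$ otherwise. The function $h_i$ decreases only on violated edges. By Fact~\ref{fact:edge}, it agrees with a monotone function outside a set $C_i$ of at most $2V$ points. Every violated pair $x\subseteq z$ has $h_i(x)>h_i(z)$ for some $i$, and then $x$ or $z$ is in $C_i$. So $\bigcup_iC_i$ is a vertex cover of size at most $2nV$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
The family $F^*$ is union-closed by construction. It contains $G$, so every point of $F\setminus F^*$ is heavy or in $C$.

Next we show that $F^*\setminus F\subseteq C\cup B$. Let $z\in F^*$ be a good point outside $C$, and write $z=x_1\cup\dots\cup x_r$ with $r\ge1$ and all $x_s\in G$. If $z=\emptyset$, then $z=x_1\in F$. Suppose $z\ne\emptyset$. For each $s$, neither $x_s$ nor $z$ is in $C$, so $x_s=\mu(x_s)\subseteq\mu(z)$. Hence $\mu(z)=z$. Because $z$ is good, $\mu(z)$ is either empty or a single member. So $z\in F$.

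By Claims~\ref{clm:heavy} and~\ref{clm:cover},
\[|F\triangle F^*|\le 2^{n-k}+n|B|+4n^32^k|B|+|B|\le2^{n-k}+5n^32^k|B|.\qedhere\]
\end{proof}

\subsection{Analysis of the Local Tester}

\begin{algo}[\textsc{LocalTester}]\label{alg:tester}
\textbf{Input:} membership access to $F\subseteq\cube$ and $\eps\in(0,1)$.
\begin{enumerate}
\item Set $k=\lceil\log(2/\eps)\rceil$ and sample $\lceil80n^3/\eps^2\rceil$ independent uniform points.
\item For each sampled point $z$, query all $x\subseteq z$ with $|z\setminus x|\le k$.
\item Reject if some sampled point is bad. Otherwise, accept.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:tester}]
If $k>n$, we query all $2^n\le n^k$ points and decide exactly, which meets both bounds. Otherwise we run Algorithm~\ref{alg:tester}. It is nonadaptive. It accepts every union-closed family, because such a family has no bad points.

Suppose $F$ is $\eps$-far, and let $\beta=|B|/2^n$. Since $2/\eps\le2^k\le4/\eps$, Lemma~\ref{lem:global} gives
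\[\eps\le\frac\eps2+\frac{20n^3}{\eps}\beta,\qquad\text{so}\qquad\beta\ge\frac{\eps^2}{40n^3}.\]
The sample therefore misses $B$ with probability at most $e^{-2}<1/3$.

The number of queries is $O\big(\frac{n^3}{\eps^2}\binom n{\le k}\big)$. As $\eps^{-2}\le4^k$ and $\binom n{\le k}\le(en/k)^k$, this is $O(n^{k+3}(4e/k)^k)=O(n^{k+3})$. Finally, $k\le\log(1/\eps)+2$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $n\ge14$, $k\ge1$, and $a$ be integers with $2k\le a\le n/2$, and let $0<\eps\le2^{-k-7}e^{-2k^2/a}/\sqrt n$. Every nonadaptive $\eps$-tester for union-closedness, even with two-sided error, makes more than $\frac12(n/a)^k$ queries.
\end{theorem}

We first derive the sharp exponent from this theorem, and then prove the theorem.

\begin{corollary}\label{cor:sharp}
Let $\eps=\eps(n)$ be such that $\ell=\log(1/\eps)$ is $\omega(\log n)$ and $o(n)$. The nonadaptive query complexity of $\eps$-testing union-closedness is $(n/\ell)^{(1\pm o(1))\ell}$, for both one-sided and two-sided error.
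\end{corollary}
\begin{proof}
The logarithm of the first bound in Theorem~\ref{thm:tester} is at most
\[3\log n+2\ell+(\ell+2)\log(en/\ell)+O(1)=(1+o(1))\,\ell\log(n/\ell).\]
For the lower bound, set
\[s=\lceil\log(n/\ell)\rceil,\qquad k=\Big\lfloor\frac{\ell-7-\frac12\log n}{1+3/s}\Big\rfloor,\qquad a=sk.\]
Then $s\to\infty$ and $k=(1-o(1))\ell$, and $2k\le a\le s\ell\le n/2$ for large $n$. Since $e^{2k^2/a}\le2^{3k/s}$, the condition on $\eps$ in Theorem~\ref{thm:lb} holds. The resulting bound is at least $\frac12(n/(s\ell))^k=(n/\ell)^{(1-o(1))\ell}$.
\end{proof}

\subsection{The Hard Distributions}

Consider a list of pairs $(P_1,Q_1),\dots,(P_N,Q_N)$, each consisting of two disjoint $k$-element subsets of $[a]$. A set $u\subseteq[a]$ \emph{activates} the index $p\in[N]$ if $P_p\subseteq u$ or $Q_p\subseteq u$. Let $U$ be the family of sets that activate at least two indices, and let $E_p$ be the family of sets that activate $p$ and no other index. Define
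\[X_p=\{u\in E_p:u\cap Q_p=\emptyset\},\quad Y_p=\{u\in E_p:u\cap P_p=\emptyset\},\quad Z_p=\{u\in E_p:P_p\cup Q_p\subseteq u\}.\]
Every set in $X_p$ contains $P_p$, and every set in $Y_p$ contains $Q_p$. So a set in $X_p$ and a set in $Y_p$ differ in at least $2k$ coordinates. The families $U$, $X_p$, $Y_p$, $Z_p$, over all $p$, are pairwise disjoint.

\begin{claim}[Packing pairs]\label{clm:pack}
There is a list of pairs for which $S=\sum_p|Z_p|$ is at least $2^{a-k-4}e^{-2k^2/a}$.
\end{claim}
\begin{proof}
Let $\eta=2^{-k}e^{2k^2/a}$ and $N=\lceil1/(4\eta)\rceil$. Choose the $N$ pairs independently and uniformly. Fix $p$ and the $p$-th pair. At least half of the $2^{a-2k}$ supersets $u$ of $P_p\cup Q_p$ satisfy $|u|\le a/2+k$. A uniform $k$-element set lies in such a $u$ with probability at most $(|u|/a)^k\le2^{-k}(1+2k/a)^k\le\eta$. So $u$ activates an index other than $p$ with probability at most $2(N-1)\eta\le1/2$. Therefore
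\[\mathbb E[S]\ge N\cdot 2^{a-2k}/4\ge2^{a-k-4}e^{-2k^2/a}.\qedhere\]
\end{proof}

Fix such a list, and let $m=n-a$.

\begin{definition}[Hard distributions]
A family $F$ is drawn from $\Dy$ or $\Dn$ as follows.
\begin{enumerate}
\item Choose a uniform injection $\pi:[a]\to[n]$. Its image is the set of \emph{action} coordinates, and the other $m$ coordinates are \emph{control} coordinates. Write a point $x$ as $(v,u)$, where $v$ is its control part and $u=\pi^{-1}(x)$.
\item Include $(v,u)$ in $F$ if $|v|>\lfloor m/2\rfloor$, or if $|v|=\lfloor m/2\rfloor$ and $u\in U$.
\item For each $v$ of size $\lfloor m/2\rfloor$ and each $p\in[N]$, draw an independent uniform bit $b_{v,p}$.
\begin{itemize}
\item In $\Dy$, include $\{v\}\times X_p$ if $b_{v,p}=1$, and include $\{v\}\times Y_p$ if $b_{v,p}=0$.
\item In $\Dn$, include both of these families if $b_{v,p}=1$, and neither if $b_{v,p}=0$.
\end{itemize}
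\end{enumerate}
No other points are included.
\end{definition}

\begin{lemma}[Distance to union-closedness]\label{lem:dist}
Every family in the support of $\Dy$ is union-closed. A family drawn from $\Dn$ is $\eps$-far with probability at least $7/8$.
\end{lemma}
\begin{proof}
Let $(v,u)$ and $(v',u')$ be members of a family from $\Dy$. If $|v\cup v'|>\lfloor m/2\rfloor$, their union is a member. Otherwise, $v=v'$ has size $\lfloor m/2\rfloor$, and each of $u,u'$ activates some index. If $u\cup u'\in U$, the union is again a member. In the remaining case, $u$, $u'$, and $u\cup u'$ all lie in the same $E_p$. Then $u$ and $u'$ are both in $X_p$ or both in $Y_p$, as dictated by $b_{v,p}$, and $u\cup u'$ is in the same family.

Now draw $F$ from $\Dn$. For each $(v,p)$ with $b_{v,p}=1$ and each $u\in Z_p$, the points $(v,u\setminus Q_p)$ and $(v,u\setminus P_p)$ are members, and their union $(v,u)$ is not. These triples are pairwise disjoint, since any point of a triple determines $v$, $p$, and $u$. A union-closed family must differ from $F$ on each triple.

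Let $M=\binom m{\lfloor m/2\rfloor}$. We have $M\ge2^m/(2\sqrt m)$, and $M\ge32$ because $m\ge7$. The number of triples is $\sum_{v,p}b_{v,p}|Z_p|$, which has mean $MS/2$ and variance at most $MS^2/4$. By Chebyshev's inequality, it is below $MS/4$ with probability at most $4/M\le1/8$. By Claim~\ref{clm:pack},
\[MS/4\ge2^{n-k-7}e^{-2k^2/a}/\sqrt n\ge\eps2^n.\qedhere\]
\end{proof}

\subsection{Indistinguishability and Proof of the Lower Bound}

\begin{lemma}\label{lem:tv}
Fix a set of $q\le\frac12(n/a)^k$ queries. The distributions of the answers under $\Dy$ and $\Dn$ are at statistical distance at most $1/8$.
\end{lemma}
\begin{proof}
Call $\pi$ \emph{revealing} if, for some $v$ and $p$, both $\{v\}\times X_p$ and $\{v\}\times Y_p$ contain a query. Those two queries differ in at least $2k$ coordinates, all of which are action coordinates. For a fixed pair of queries, this has probability at most $(a/n)^{2k}$. So $\pi$ is revealing with probability at most $\frac{q^2}2(a/n)^{2k}\le\frac18$.

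Condition on a $\pi$ that is not revealing. For each $v$ of size $\lfloor m/2\rfloor$ and each $p$, the queries in $\{v\}\times(X_p\cup Y_p)$ all get the same answer, which is either $b_{v,p}$ or $1-b_{v,p}$. Under both distributions, these answers are uniform and independent across the pairs $(v,p)$. All other answers are determined by $\pi$ in the same way under both distributions. So the two conditional distributions are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Lemma~\ref{lem:dist}, an $\eps$-tester accepts a family drawn from $\Dy$ with probability at least $\frac23$, and one drawn from $\Dn$ with probability at most $\frac13+\frac18$. The difference is at least $\frac5{24}$. If the tester is nonadaptive and makes at most $\frac12(n/a)^k$ queries, then Lemma~\ref{lem:tv}, applied for each setting of its coins, bounds the difference by $\frac18<\frac5{24}$. This is a contradiction.
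\end{proof}

\section{Application to Horn Functions and Quasi-Concave Functions}

A \emph{Horn function} is a Boolean function expressible as a CNF formula with at most one positive literal in each clause. A function is Horn if and only if its satisfying assignments are closed under coordinatewise AND (see \cite{DP92}). Complementing all points preserves distances between families and exchanges unions with intersections. This gives the following.

\begin{corollary}
Theorem~\ref{thm:tester}, Theorem~\ref{thm:lb}, and Corollary~\ref{cor:sharp} also hold for testing whether $f:\{0,1\}^n\to\{0,1\}$ is a Horn function.
\end{corollary}

We now turn to real-valued functions. A function $f:\cube\to\mathbb R$ is quasi-concave if and only if each level set $F_\theta=\{x:f(x)\ge\theta\}$ is union-closed. It is \emph{$\eps$-far} from quasi-concave if it differs from every quasi-concave function on at least $\eps2^n$ points. There may be $2^n$ different level sets, so we cannot afford to correct them one at a time. Instead, we clip each point at its own level.

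\begin{theorem}\label{thm:real}
For all $n\ge2$ and $\eps\in(0,\frac12]$, there is a nonadaptive $\eps$-tester with one-sided error for quasi-concavity of functions $f:\cube\to\mathbb R$ that makes $n^{O(\log(1/\eps))}$ queries.
\end{theorem}
\begin{proof}
Let $k$ be the least positive integer with $(k+1)2^{-k}\le\eps/2$. Then $k=O(\log(1/\eps))$. For $\theta$ in the image of $f$, let $W_\theta$ and $\mu_\theta$ denote the objects of Section~\ref{sec:tester} for the family $F_\theta$. Let $B$ be the set of points that are bad for at least one $F_\theta$. The tester samples uniform points $z$, queries $f$ on all $x\subseteq z$ with $|z\setminus x|\le k$, and rejects if some sampled point is in $B$. It never rejects a quasi-concave function. Each sample costs at most $(n+1)^k$ queries, so it suffices to show that $|B|/2^n\ge n^{-O(k)}$ when $f$ is $\eps$-far. Let $B^+$ be the set of points within distance $2k$ of $B$.

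\emph{Clipping.} Let $H$ be the set of points $x\notin B^+$ that are heavy members of $F_{f(x)}$. By Observation~\ref{obs:fiber}, each $x\in H$ is the maximum of $W_{f(x)}(z)$ for at least $2^k$ points $z\notin B$. For a fixed $z\notin B$, the windows $W_\theta(z)$ are nested, so the maxima of the nonempty ones form a chain. Their sizes lie between $|z|-k$ and $|z|$, so at most $k+1$ of them are distinct. Hence $|H|\le(k+1)2^{n-k}\le\eps2^n/2$.

\emph{Covering.} For $i\in[n]$, let $h_i(z)$ be the largest $\theta$ in the image of $f$ such that $i\in\mu_\theta(z)$. If there is none, let $h_i(z)=\min f-1$. If $h_i$ decreases on an edge $(z,z+c)$, then this edge is violated for the family $F_\theta$ with $\theta=h_i(z)$. By Claim~\ref{clm:step}, $W_\theta(z+c)$ contains a tainted member, so $z+c\in B^+$. Thus $h_i$ decreases on at most $n|B^+|$ edges. By Fact~\ref{fact:edge}, there is a set $C$ of at most $2n^2|B^+|$ points outside of which every $h_i$ agrees with a monotone function.

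\emph{Extension.} Let $G$ be the set of points outside $H\cup B^+\cup C$. Define
\[g(z)=\max\Big\{\min_{s\in[r]}f(x_s):\ r\ge1,\ x_1,\dots,x_r\in G,\ x_1\cup\dots\cup x_r=z\Big\},\]
and set $g(z)=\min f$ if $z$ has no such representation. Representations of $x$ and $y$ combine into a representation of $x\cup y$, and $g\ge\min f$ everywhere. So $g$ is quasi-concave.

We claim that $g=f$ on $G$. Let $z\in G$. The representation with $r=1$ gives $g(z)\ge f(z)$, with equality if $z=\emptyset$. For $z\ne\emptyset$, take a representation $x_1,\dots,x_r$ that attains $\theta=g(z)$. Each $i\in z$ lies in some $x_s$. Since $x_s$ is a light member of $F_{f(x_s)}$ and $x_s,z\notin C$,
\[h_i(z)\ge h_i(x_s)\ge f(x_s)\ge\theta.\]
So $i$ lies in an element of $W_{h_i(z)}(z)\subseteq W_\theta(z)$. As $z\notin B$, the window $W_\theta(z)$ has a maximum. This maximum contains every $i\in z$, so it equals $z$. Thus $f(z)\ge\theta=g(z)$, which proves the claim.

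If $f$ is $\eps$-far, it follows that $\eps2^n\le\eps2^n/2+(2n^2+1)|B^+|$. Since $|B^+|\le(n+1)^{2k}|B|$ and $\eps\ge2^{-k}$, we get $|B|/2^n\ge n^{-O(k)}$.
\end{proof}

\end{document}
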